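\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{\textbf{A short proof of the variation of constants formula and the
dichotomy theorems for non densely defined Cauchy problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} {\small Magal and Seydi established a variation of
constants formula for $u'=(A+B(t))u+f$ when $A$ need not be densely defined or
Hille--Yosida, and used it to characterize exponential dichotomy. We give short
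proofs of these theorems that use no integrated semigroups. The formula comes
from a single change of unknown. The representation of solutions on the whole
line then follows by summing the formula over intervals of length one. We also
remove a compactness hypothesis from the uniform convergence statement and
obtain a rate of convergence. An age-structured example attains this rate.}

\medskip
\noindent\textbf{AMS Subject Classification:} 34D09, 34G10, 47D06.

\tableofcontents

\section{Introduction}

This note concerns the non autonomous equation
\begin{equation}\label{eq}
\frac{du(t)}{dt}=(A+B(t))u(t)+f(t),\qquad t\in I,
\end{equation}
in a Banach space $X$. Here $I\subset\R$ is an interval, $f\in C(I,X)$, and
$A:D(A)\subset X\to X$ is a linear operator for which $X_0:=\overline{D(A)}$
may be smaller than $X$. For $u\in C(I,X_0)$ we write $Lu=f$ if, for all
$s\le t$ in $I$,
\begin{equation}\label{defL}
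\int_s^t u(r)\,dr\in D(A)\quad\text{and}\quad
u(t)=u(s)+A\int_s^t u(r)\,dr+\int_s^t f(r)\,dr.
\end{equation}
We put $(Bu)(t):=B(t)u(t)$ and $L_Bu:=Lu-Bu$. An \textit{integrated solution} of
\eqref{eq} is a function $u\in C(I,X_0)$ with $L_Bu=f$. We also use the notation
\[
\|f\|_I:=\sup_{t\in I}\|f(t)\|,\qquad R_\lambda:=(\lambda-A)^{-1},\qquad
J_\lambda:=\lambda R_\lambda .
\]
The following three assumptions are those of Magal and Seydi \cite{MS}. They are
in force throughout.

\begin{assumption}\label{A1}
For some $M\ge1$ and $\omega\in\R$, the resolvent set of $A$ contains
$(\omega,+\infty)$, and
\begin{itemize}
\item[i)] $\|R_\lambda^k\|_{\mathcal L(X_0)}\le M(\lambda-\omega)^{-k}$ for all
$\lambda>\omega$ and $k\ge1$;
\item[ii)] $R_\lambda x\to0$ as $\lambda\to+\infty$, for every $x\in X$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{A2}
There is a non decreasing function $\delta:[0,+\infty)\to[0,+\infty)$, tending
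to $0$ at $0^+$, with the following property. Whenever $\tau>0$ and
$f\in C([0,\tau],X)$, the problem $Lu=f$, $u(0)=0$ has a solution on $[0,\tau]$
satisfying $\|u(t)\|\le\delta(t)\|f\|_{[0,t]}$.
\end{assumption}

\begin{assumption}\label{A3}
The family $\{B(t)\}_{t\in\R}\subset\mathcal L(X_0,X)$ is strongly continuous,
and $\|B(t)\|\le b(t)$ for a continuous function $b$.
\end{assumption}

Under these assumptions the Cauchy problem for \eqref{eq} is well posed
\cite{MR07,MR09}; a proof is included in Section \ref{S2}. For $x\in X_0$ we
denote by $t\mapsto U_B(t,s)x$, $t\ge s$, the solution of $L_Bu=0$, $u(s)=x$.
The evolution family $U_B$ acts on $X_0$ only, so it cannot be applied to $f(s)$.
It can be applied to $J_\lambda f(s)$, but this vector may be unbounded as
$\lambda\to+\infty$. The first main result, which is \cite[Theorem 1.6]{MS},
says that the resulting integrals converge all the same.

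\begin{theorem}[Variation of constants formula]\label{T1}
Let $f\in C(I,X)$, $t_0\in I$ and $x_0\in X_0$. On $I\cap[t_0,+\infty)$,
equation \eqref{eq} has exactly one integrated solution with $u(t_0)=x_0$, and
\begin{equation}\label{vcf}
u(t)=U_B(t,t_0)x_0+\lim_{\lambda\to+\infty}\int_{t_0}^tU_B(t,s)J_\lambda f(s)\,ds .
\end{equation}
The limit is taken in $X_0$, and it is uniform for $t_0\le t$ in any compact
subinterval of $I$.
\end{theorem}

The other main results concern the case $I=\R$.

\begin{definition}\label{D}
The family $U_B$ has an exponential dichotomy with constant $\kappa\ge1$ and
exponent $\beta>0$ if there are projectors $\Pi^+(t)$ and
$\Pi^-(t)=\Id-\Pi^+(t)$ in $\mathcal L(X_0)$, strongly continuous in $t\in\R$,
such that for all $t\ge s$:
\begin{itemize}
\item[i)] $\Pi^\pm(t)U_B(t,s)=U_B(t,s)\Pi^\pm(s)$;
\item[ii)] $U_B(t,s)$ maps $\Pi^-(s)X_0$ bijectively onto $\Pi^-(t)X_0$;
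\item[iii)] the two operators
\[
U_B^+(t,s):=U_B(t,s)\Pi^+(s),\qquad
U_B^-(s,t):=\big(U_B(t,s)|_{\Pi^-(s)X_0}\big)^{-1}\Pi^-(t)
\]
have norm at most $\kappa e^{-\beta(t-s)}$.
\end{itemize}
\end{definition}

For $\eta\ge0$ and a Banach space $Z$, let $BC^\eta(\R,Z)$ be the space of
continuous $f:\R\to Z$ with $\|f\|_\eta:=\sup_te^{-\eta|t|}\|f(t)\|<+\infty$, and
let $BC:=BC^0$. The next two statements contain \cite[Theorems 1.10 and 1.11]{MS}.

\begin{theorem}\label{T2}
Suppose that $b$ is bounded. Then $U_B$ has an exponential dichotomy if and only
if, for every $f\in BC(\R,X)$, equation \eqref{eq} has exactly one integrated
solution in $BC(\R,X_0)$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $b$ is bounded and that $U_B$ has an exponential dichotomy with
constant $\kappa$ and exponent $\beta$. Let $0\le\eta<\beta$ and
$f\in BC^\eta(\R,X)$. Then \eqref{eq} has exactly one integrated solution
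$u\in BC^\eta(\R,X_0)$. It is the limit, as $\lambda\to+\infty$, of
\begin{equation}\label{green}
u_\lambda(t):=\int_{-\infty}^tU_B^+(t,s)J_\lambda f(s)\,ds
-\int_t^{+\infty}U_B^-(t,s)J_\lambda f(s)\,ds .
\end{equation}
More precisely:
\begin{itemize}
\item[i)] The convergence is uniform on compact subsets of $\R$.
\item[ii)] If $f$ is bounded and uniformly continuous, the convergence is uniform
on $\R$, and $\|u-u_\lambda\|_\R=O(\varepsilon_\lambda(f))$, where
\[
\varepsilon_\lambda(f):=\delta(1/\lambda)\|f\|_\R
+\sup_{0\le h\le1/\lambda}\|f(\cdot+h)-f\|_\R .
\]
\item[iii)] If $\nu\in(-\beta,0)$ and $\eta\le-\nu$, then
$\|u\|_\eta\le C(\nu,\kappa,\beta)\|f\|_\eta$, with a constant independent of
$f$ and $\eta$.
\end{itemize}
\end{theorem}

As in \cite{MS}, the constant in iii) also depends on the fixed data $M$,
$\omega$, $\delta$ and $\sup b$. Statement ii) is stronger than its counterpart
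in \cite{MS}, which requires $f$ to have relatively compact range and gives no
rate. Huo and Yuan \cite[Lemma 3.9]{HY} quote that counterpart without the
compactness hypothesis, for a Hille--Yosida operator and an exponentially stable
family; ii) covers this form as well.

For Hille--Yosida operators, results of this kind are due to G\"uhring and
R\"abiger \cite{GR}, who work with extrapolated semigroups. The wider class of
operators considered here was studied by Magal and Ruan \cite{MR07,MR09} and by
Thieme \cite{Th}. The proofs in \cite{MS} rely on integrated semigroups, as does
the later treatment of cocycles by Chen \cite{Ch}.

We keep one idea from \cite[Section 3]{MS}: the error in \eqref{vcf} is governed
by $w-J_\lambda w$, where $Lw=f$. The argument is shortened in three places.
\begin{itemize}
\item We subtract $w-J_\lambda w$ from the error and apply the ordinary
well-posedness estimate to the remainder. This replaces the calculus of
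differentiated convolutions and the exponentially weighted estimates of
\cite[Section 3]{MS}.
\item We obtain uniform convergence by comparing $w$ with its translates. This
replaces the step function and compactness argument of \cite[Section 4]{MS}.
\item We write \eqref{green} as a geometrically dominated series, to each term of
which Theorem \ref{T1} applies. This replaces the four propositions and three
lemmas of \cite[Section 5]{MS}. Passing to discrete time is itself a familiar
device for dichotomies; see Henry \cite[Section 7.6]{He}.
\end{itemize}
For the ``if'' part of Theorem \ref{T2}, the paper \cite{MS} quotes the classical
Perron type theorem for evolution families \cite{LRS,LZ}. We prove this part
directly, by a version of the traditional test function argument (compare
\cite{Co,LZ}), and claim no novelty for the method. Thus the only tools we take
for granted are the contraction principle, the closed graph theorem, and the
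Hille--Yosida theorem with the basic properties of $C_0$-semigroups
\cite[Chapter II]{EN}.

Section \ref{S2} establishes well-posedness, and Section \ref{S3} proves Theorem
\ref{T1}. Section \ref{S4} gives estimates that are uniform over unit intervals.
Theorems \ref{T3} and \ref{T2} are proved in Section \ref{S5}, and Section
\ref{S6} contains the example.

\section{Preliminaries}\label{S2}

The facts in this section are known \cite{MR07,MR09}. After increasing $\omega$
we may suppose that $\omega\ge0$, and we take $\lambda\ge2\omega+1$. Then
$J_\lambda\in\mathcal L(X,X_0)$ and $\|J_\lambda\|_{\mathcal L(X_0)}\le2M$. For
$x\in D(A)$ we have $J_\lambda x-x=R_\lambda Ax\to0$. Hence, by density,
\begin{equation}\label{J}
J_\lambda x\to x\quad\text{as }\lambda\to+\infty,
\text{ uniformly for $x$ in compact subsets of }X_0 .
\end{equation}
Let $A_0$ be the restriction of $A$ to $\{x\in D(A):Ax\in X_0\}=J_\lambda X_0$.
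This domain is dense in $X_0$ by \eqref{J}. By the Hille--Yosida theorem, $A_0$
generates a $C_0$-semigroup $T$ on $X_0$ with $\|T(t)\|\le Me^{\omega t}$.

The relation $Lu=f$ is linear and invariant under time translation. Solutions on
adjacent intervals can be joined if they agree at the common endpoint. Moreover,
``$x\in D(A)$ and $Ax=y$'' is equivalent to $R_\lambda y=J_\lambda x-x$. So
\eqref{defL} holds if and only if $R_\lambda u$ is of class $C^1$ and
$(R_\lambda u)'=J_\lambda u-u+R_\lambda f$. It follows that $Lu=f$ implies
\begin{equation}\label{rules}
L(J_\lambda u)=J_\lambda f,\qquad
L(\phi u)=\phi f+\phi'u\quad\text{for }\phi\in C^1(I,\R).
\end{equation}

\begin{lemma}\label{L0}
Let $I=[a,c]$, $x\in X_0$ and $f\in C(I,X)$. The problem $Lu=f$, $u(a)=x$ has
exactly one solution, and
\begin{equation}\label{basic}
\|u(t)-T(t-s)u(s)\|\le\delta(t-s)\|f\|_{[s,t]}\qquad(a\le s\le t\le c).
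\end{equation}
\end{lemma}

\begin{proof}
For existence, add $T(\cdot-a)x$ to the solution given by Assumption \ref{A2}
with initial time $a$. If $Lu=0$ and $u(a)=0$, then $y(t)=\int_a^tu(r)\,dr$ is a
classical solution of $y'=A_0y$, $y(a)=0$, so $y=0$ and $u=0$. This proves
uniqueness. In particular $u-T(\cdot-s)u(s)$ is the solution given by Assumption
\ref{A2} with initial time $s$, and \eqref{basic} follows.
\end{proof}

\begin{proposition}\label{WP}
Let $I=[a,c]$, $x\in X_0$ and $f\in C(I,X)$. The problem $L_Bu=f$, $u(a)=x$ has
exactly one solution, and
\begin{equation}\label{wp}
\|u\|_I\le N\big(\|x\|+\|f\|_I\big),
\end{equation}
where $N\ge1$ depends only on $M$, $\omega$, $\delta$ and upper bounds for $c-a$
and $\|b\|_I$. Furthermore $U_B(t,r)U_B(r,s)=U_B(t,s)$ for $t\ge r\ge s$, and
\begin{equation}\label{p}
p_s(t):=U_B(\max(t,s),s)x
\end{equation}
is continuous in $(t,s)\in\R^2$.
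\end{proposition}

\begin{proof}
Choose $\tau\in(0,1]$ with $\delta(\tau)\|b\|_I\le1/2$, and suppose first that
$c-a\le\tau$. Send $y\in C(I,X_0)$ to the solution of $Lu=By+f$, $u(a)=x$. By
\eqref{basic} this map is a contraction with constant $1/2$, and its fixed point
satisfies $\|u\|_I\le2Me^\omega\|x\|+2\delta(1)\|f\|_I$. In general, cut $I$ into
pieces of length at most $\tau$ and solve on each in turn. The composition law
follows from uniqueness.

For $s\le s'$ in $I$, the composition law, \eqref{wp} and \eqref{basic} give
\[
\|p_s-p_{s'}\|_I\le N\|p_s-x\|_{[s,s']}
\le N\sup_{0\le h\le s'-s}\|T(h)x-x\|+N^2\delta(s'-s)\|b\|_I\|x\| .
\]
So $s\mapsto p_s$ is continuous from $I$ into $C(I,X_0)$ for every compact
interval $I$. This proves the last assertion.
\end{proof}

\section{The variation of constants formula}\label{S3}

Given $f$, let $v(\cdot,s)$ be the solution of $L_Bu=f$, $u(s)=0$, and set
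\[
v_\lambda(t,s):=\int_s^tU_B(t,r)J_\lambda f(r)\,dr\qquad(t\ge s).
\]
We first record Duhamel's principle for the $X_0$-valued forcing $J_\lambda f$.

\begin{lemma}\label{Duh}
The function $v_\lambda(\cdot,s)$ solves $L_Bu=J_\lambda f$, $u(s)=0$.
\end{lemma}

\begin{proof}
Put $g=J_\lambda f$. By the definition of $U_B$, for $s\le r\le t$,
\[
U_B(t,r)g(r)=g(r)+A\int_r^tU_B(\sigma,r)g(r)\,d\sigma
+\int_r^tB(\sigma)U_B(\sigma,r)g(r)\,d\sigma .
\]
The left side, $g(r)$ and both integrals are continuous in $r$, and hence so is
the term containing $A$. Integrate over $r\in[s,t]$. Since $A$ is closed,
Fubini's theorem gives $\int_s^tv_\lambda(\sigma,s)\,d\sigma\in D(A)$ and
\[
v_\lambda(t,s)=\int_s^tg(r)\,dr+A\int_s^tv_\lambda(\sigma,s)\,d\sigma
+\int_s^tB(\sigma)v_\lambda(\sigma,s)\,d\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{WP} the solution exists, is unique, and equals
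$U_B(t,t_0)x_0+v(t,t_0)$. We may suppose that $I$ is compact, and we must show
that $v_\lambda\to v$ uniformly.

Let $w$ be any solution of $Lw=f$ on $I$, and put $e_\lambda:=w-J_\lambda w$.
Then $Le_\lambda=f-J_\lambda f$ by \eqref{rules}. For $s\in I$, Lemma \ref{Duh}
shows that $z:=v(\cdot,s)-v_\lambda(\cdot,s)-e_\lambda$ satisfies
\[
L_Bz=f-J_\lambda f-(Le_\lambda-Be_\lambda)=Be_\lambda,\qquad z(s)=-e_\lambda(s).
\]
Applying \eqref{wp} to $z$, we find that for all $s\le t$ in $I$,
\begin{equation}\label{key}
\|v(t,s)-v_\lambda(t,s)\|\le\big(1+N+N\|b\|_I\big)\,\|w-J_\lambda w\|_I .
\end{equation}
The right side does not depend on $s$ or $t$. It tends to $0$ by \eqref{J},
because $w(I)$ is a compact subset of $X_0$.
\end{proof}

\section{Uniform convergence}\label{S4}

From now on $b$ is bounded, and $C$ denotes constants that depend only on $M$,
$\omega$, $\delta$ and $\sup b$.

\begin{proposition}\label{Unif}
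For all $f\in C(\R,X)$, $r\in\R$ and $\lambda\ge2\omega+1$,
\begin{equation}\label{dom}
\|v(r,r-1)\|+\|v_\lambda(r,r-1)\|\le C\|f\|_{[r-1,r]} .
\end{equation}
If $f$ is bounded, then also
\begin{equation}\label{rate}
\|v(r,r-1)-v_\lambda(r,r-1)\|\le C\varepsilon_\lambda(f).
\end{equation}
\end{proposition}

\begin{proof}
Let $I=[r-1,r]$, and let $w$ solve $Lw=f$, $w(r-1)=0$ on $[r-1,r+1]$. Then
$\|w-J_\lambda w\|_I\le(1+2M)\delta(1)\|f\|_I$, so \eqref{dom} follows from
\eqref{wp} and \eqref{key}.

Now let $f$ be bounded, $t\in I$ and $0\le h\le1/\lambda$. The function
$d=w(\cdot+h)-w$ satisfies $Ld=f(\cdot+h)-f$ on $I$, and
$\|d(r-1)\|\le\delta(h)\|f\|_\R$. Applying \eqref{basic} to $w$ and to $d$, we get
\begin{equation}\label{mod}
\|T(h)w(t)-w(t)\|\le\|T(h)w(t)-w(t+h)\|+\|d(t)\|\le C\varepsilon_\lambda(f).
\end{equation}
A standard estimate of approximation theory passes from $T(h)$ to $J_\lambda$.
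For $x\in X_0$ let $m=\sup_{0\le h\le1/\lambda}\|T(h)x-x\|$. For $\sigma>0$,
telescoping in $\lceil\sigma\rceil$ equal steps and using $\omega/\lambda\le1/2$
gives $\|T(\sigma/\lambda)x-x\|\le(1+\sigma)Me^{\sigma/2}m$. Therefore
\[
\|J_\lambda x-x\|
=\Big\|\int_0^\infty e^{-\sigma}\big(T(\sigma/\lambda)x-x\big)\,d\sigma\Big\|
\le6Mm .
\]
Take $x=w(t)$. Then \eqref{mod} and \eqref{key} give \eqref{rate}.
\end{proof}

\section{Exponential dichotomy}\label{S5}

When $U_B$ has an exponential dichotomy, its Green's function is
\[
\Gamma(t,s):=U_B^+(t,s)\ \text{ if }s\le t,\qquad
\Gamma(t,s):=-U_B^-(t,s)\ \text{ if }s>t .
\]
Definition \ref{D} gives $\|\Gamma(t,s)\|\le\kappa e^{-\beta|t-s|}$ and, for
$s\le t$ and $r\in\R$,
\begin{align}
\Gamma(r,s)-\Gamma(r,t)U_B(t,s)&=
\begin{cases}U_B(r,s)&\text{if }s\le r<t,\\0&\text{otherwise,}\end{cases}
\label{G1}\\
\Gamma(t,r)-U_B(t,s)\Gamma(s,r)&=
\begin{cases}U_B(t,r)&\text{if }s<r\le t,\\0&\text{otherwise.}\end{cases}
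\label{G2}
\end{align}
In each identity the first case comes from $\Pi^++\Pi^-=\Id$, and the second from
the composition law.

\begin{proof}[Proof of Theorem \ref{T3}]
Since $J_\lambda f\in BC^\eta(\R,X_0)$ and $\eta<\beta$, the integral
$u_\lambda(t)=\int_\R\Gamma(t,s)J_\lambda f(s)\,ds$ converges absolutely. For
$n\in\mathbb Z$ and $t+n-1<s\le t+n$, identity \eqref{G1} gives
$\Gamma(t,s)=\Gamma(t,t+n)U_B(t+n,s)$. In particular the integrand is piecewise
continuous, and
\[
u_\lambda(t)=\sum_{n\in\mathbb Z}\Gamma(t,t+n)\,v_\lambda(t+n,t+n-1).
\]
Define
\[
u(t):=\sum_{n\in\mathbb Z}\Gamma(t,t+n)\,v(t+n,t+n-1).
\]
By \eqref{dom}, the $n$th term of either series has norm at most
\begin{equation}\label{term}
C\kappa e^{\beta}\,e^{-(\beta-\eta)|n|}\,e^{\eta|t|}\|f\|_\eta .
\end{equation}
Summing over $n$ shows that $\|u\|_\eta<+\infty$, and gives iii) with
$C(\nu,\kappa,\beta)=2C\kappa e^\beta/(1-e^{-(\beta+\nu)})$. By Theorem \ref{T1},
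each term of the first series tends to the corresponding term of the second,
locally uniformly in $t$. The bound \eqref{term} is summable and independent of
$\lambda$, so i) follows. If $f$ is bounded, \eqref{rate} gives
\[
\|u-u_\lambda\|_\R\le C\kappa\,\varepsilon_\lambda(f)\sum_{n\in\mathbb Z}e^{-\beta|n|}.
\]
This proves ii), since $\varepsilon_\lambda(f)\to0$ when $f$ is also uniformly
continuous.

It remains to identify $u$ as the unique solution. For $s\le t$, apply \eqref{G2}
to $J_\lambda f(r)$ and integrate in $r$. This gives
$u_\lambda(t)=U_B(t,s)u_\lambda(s)+v_\lambda(t,s)$, and in the limit
\[
u(t)=U_B(t,s)u(s)+v(t,s).
\]
Thus $u$ is continuous and $L_Bu=f$ on $\R$. If $y\in BC^\eta(\R,X_0)$ and
$L_By=0$, then \eqref{G1} gives, for $n\ge1$,
\[
y(t)=\Gamma(t,t-n)y(t-n)-\Gamma(t,t+n)y(t+n).
\]
For fixed $t$ the right side is $O(e^{-(\beta-\eta)n})$. Hence $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
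The ``only if'' part is Theorem \ref{T3} with $\eta=0$. Conversely, suppose that
$L_Bu=f$ has a unique solution $u=Gf\in BC(\R,X_0)$ for each $f\in BC(\R,X)$.
Since $A$ is closed, the linear map $G$ has a closed graph, so it is bounded.
Call a solution of $L_By=0$ an \textit{orbit}, and define the subspaces
\begin{align*}
E^+(s)&:=\{y(s):y\text{ is a bounded orbit on }[s,+\infty)\},\\
E^-(s)&:=\{y(s):y\text{ is a bounded orbit on }(-\infty,s]\}.
\end{align*}
The only bounded orbit on $\R$ is $0$. Joining orbits at $s$, we deduce that
$E^+(s)\cap E^-(s)=\{0\}$ and that a bounded orbit on $(-\infty,s]$ is determined
by its value at $s$. Hence, for $t\ge s$, the operator $U_B(t,s)$ maps $E^-(s)$
bijectively onto $E^-(t)$. It also maps $E^+(s)$ into $E^+(t)$.

\textit{The projectors.} Fix $\chi\in C^1(\R,[0,1])$ with $\chi=0$ on
$(-\infty,0]$, $\chi=1$ on $[1,+\infty)$ and $|\chi'|\le2$. Let $s\in\R$ and
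$x\in X_0$. With $p_s$ as in \eqref{p}, put
\[
g_s:=\chi'(\cdot-s)p_s,\qquad y:=-Gg_s,\qquad z:=\big(1-\chi(\cdot-s)\big)p_s-y .
\]
The function $g_s$ is continuous and supported in $[s,s+1]$. So $y$ is an orbit
on $(-\infty,s]$, and $z$ is an orbit on $[s,+\infty)$ by \eqref{rules}. Both are
bounded by $K\|x\|$, where $K:=N(1+2\|G\|)$ and $N$ is the constant in \eqref{wp}
for intervals of length one. As $x=z(s)+y(s)$, we obtain
$X_0=E^+(s)\oplus E^-(s)$. The associated projectors satisfy i) and ii) of
Definition \ref{D}, so $U_B^\pm$ and $\Gamma$ are defined, and
\[
q(t):=\Gamma(t,s)x=\begin{cases}z(t)&\text{if }t\ge s,\\-y(t)&\text{if }t<s.\end{cases}
\]
All the operators $U_B^\pm$, including $\Pi^\pm$, therefore have norm at most $K$.
The map $s\mapsto g_s$ is continuous into $BC(\R,X)$ by Proposition \ref{WP}.
Thus $\Pi^-(s)x=-(Gg_s)(s)$ is continuous in $s$.

\textit{The decay.} Let $t\ne s$ and $\phi(r):=\chi\big((r-s)/(t-s)\big)$. Since
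$\phi(s)=\phi'(s)=0$, the functions $\phi q$ and $\phi'q$ are bounded and
continuous on $\R$. By \eqref{rules}, $L_B(\phi q)=\phi'q$ on each side of $s$,
and hence on $\R$. So $\phi q=G(\phi'q)$. Evaluating at $t$, where $\phi(t)=1$,
we get
\[
\|\Gamma(t,s)\|\le\frac{2K\|G\|}{|t-s|}.
\]
With $\ell:=1+6K\|G\|$, this gives $\|U_B^\pm(s\pm\ell,s)\|\le e^{-1}$ for all $s$.
Now cut an interval of length $h\ge0$ into $\lfloor h/\ell\rfloor$ steps of
length $\ell$ and a remainder. The composition law yields
\[
\|U_B^\pm(s\pm h,s)\|\le Ke^{-\lfloor h/\ell\rfloor}\le eK\,e^{-h/\ell}.
\]
This is iii) of Definition \ref{D}, with $\kappa=eK$ and $\beta=1/\ell$.
\end{proof}

Persistence of the dichotomy follows by the same fixed point argument as in
\cite[Theorem 5.14]{MS}.

\begin{corollary}
Suppose that $b$ is bounded and that $U_B$ has an exponential dichotomy, and let
$G$ be as above. If $\{\widetilde B(t)\}_{t\in\R}\subset\mathcal L(X_0,X)$ is
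strongly continuous and $\|G\|\sup_t\|\widetilde B(t)-B(t)\|<1$, then
$U_{\widetilde B}$ has an exponential dichotomy.
\end{corollary}

\begin{proof}
For $f\in BC(\R,X)$, the bounded solutions of $L_{\widetilde B}u=f$ are the fixed
points of the contraction $u\mapsto G((\widetilde B-B)u+f)$ of $BC(\R,X_0)$.
Apply Theorem \ref{T2}.
\end{proof}

\section{Example}\label{S6}

We test the rate in Theorem \ref{T3} on an age-structured operator of the type
studied in \cite{MR07}. Let $1<p<+\infty$, let $X=\R\times L^p(0,+\infty)$ with
the sum norm, let $B=0$, and set
\[
A(0,\varphi)=(-\varphi(0),\,-\varphi'-\varphi),\qquad
D(A)=\{0\}\times W^{1,p}(0,+\infty).
\]
Then $X_0=\{0\}\times L^p(0,+\infty)$. For $\lambda>-1$ we have
$R_\lambda(\alpha,\psi)=(0,\varphi)$, where
\[
\varphi(a)=\alpha e^{-(\lambda+1)a}+\int_0^ae^{-(\lambda+1)(a-r)}\psi(r)\,dr .
\]
So Assumption \ref{A1} holds with $M=1$ and $\omega=-1$, and $\|T(t)\|\le e^{-t}$.
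In particular there is an exponential dichotomy with $\Pi^+=\Id$. The operator
$A$ is not Hille--Yosida, because $\|R_\lambda(1,0)\|=(p(\lambda+1))^{-1/p}$.
For $f=(h,g)$, the solution of $Lu=f$, $u(0)=0$ is
\[
u(t)=(0,\varphi_t)+\int_0^tT(t-s)(0,g(s))\,ds,
\]
where $\varphi_t(a)=e^{-a}h(t-a)$ for $a<t$ and $\varphi_t(a)=0$ otherwise. Thus
Assumption \ref{A2} holds with $\delta(t)=t^{1/p}+t$.

Take the constant forcing $f=(1,0)$. The bounded solution is $u=R_0f$, while
$u_\lambda=R_0J_\lambda f$. By the resolvent identity $u-u_\lambda=R_\lambda f$,
so
\[
\|u-u_\lambda\|_\R=(p(\lambda+1))^{-1/p},\qquad
\varepsilon_\lambda(f)=\lambda^{-1/p}+\lambda^{-1}.
\]
The order of convergence in Theorem \ref{T3} ii) is therefore attained.

\end{document}
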